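# A short proof of Fiedorowicz's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Bassat recently proved that every finite simply connected CW complex is homotopy equivalent to the classifying space of a finite aperiodic monoid, settling a conjecture of Fiedorowicz. We give a short proof that uses only classical simplicial topology and Quillen's Theorem A. The monoid is constructed in one step, as a monoid of folding maps of a finite contractible complex, and it satisfies the identity $x^3=x^2$. We also show that simple connectivity is necessary.

## 1. Introduction

Let $BM$ denote the classifying space of a monoid $M$, regarded as a category with one object. A finite monoid is *aperiodic* if each element $x$ satisfies $x^{n+1}=x^n$ for some $n$.

**Previous results.** McDuff [McD] proved that every connected CW complex is homotopy equivalent to some $BM$. Fiedorowicz [F, p. 323] conjectured that $M$ can be taken finite when the complex is finite and simply connected, and he realized $S^2$ in this way. Sweeney [Sw] showed that the homotopy types realized by finite monoids are closed under suspension. Martinian and Steinberg [MS] realized all finite wedges of simply connected Moore spaces of finitely generated abelian groups. Ben-Bassat [BB, Theorem C] then proved the whole conjecture, with $M$ aperiodic. To my knowledge, his is the only previous proof.

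We give a new proof of his theorem, with a stronger conclusion.

**Theorem.** *Every finite simply connected CW complex is homotopy equivalent to $BM$ for a finite monoid $M$ in which $x^3=x^2$ for all $x$. In particular, $M$ is aperiodic.*

The proof has three steps.

1. We replace the given complex by a simplicial complex $K$ that is the image of a finite contractible complex $S$ with the same vertices.
2. We glue copies of $S$ and of the simplices of $K$ into a tree-like complex $T$ over $K$. Each simplex $t$ of $T$ determines a folding map $m_t\colon T\to T$, and $m_s\circ m_t=m_{m_s(t)}$. These maps and the identity form $M$.
3. We deduce $BM\simeq K$ from the contractibility of $T$.

**What is new.** The proof in [BB] is an induction over cells. It rests on mapping cone theorems for finite monoids (Theorems A and B there). The argument uses collages of profunctors, Thomason's homotopy colimit theorem, truncated categories of simplices, normal forms for a freely adjoined retraction, simplicial approximation for simplicial sets, a one-vertex reduction and cell trading.

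The proof below uses none of these. It has no induction over cells and never realizes an attaching map, so it bypasses the mapping cone theorems rather than reproving them. The new ingredients are Steps 1 and 2. The uniform identity $x^3=x^2$ is also new. The monoids of [BB] contain the opposite of the monoid of order-preserving self-maps of $\{0,\dots,n\}$, where this identity fails for $n\ge3$.

The idea behind Step 3, computing $BM$ from a suitable action on a contractible complex, is taken from Gray and Steinberg [GS] and is also used in [MS]. We prove the case we need directly.

Section 6 is independent of the rest. It shows that no finite complex with nontrivial fundamental group is realized by a finite monoid, which disproves Conjecture 7.1 of [BB].

## 2. Standard facts and notation

The proof of the Theorem uses the following four facts.

**(F1)** Every finite CW complex is homotopy equivalent to a finite simplicial complex [H, Theorem 2C.5].

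**(F2)** Let $g\colon Y\to X$ be a continuous map between finite simplicial complexes. There are a subdivision $U$ of $Y$ and a simplicial map $f\colon U\to X$ such that, for every point $y$, the point $f(y)$ lies in the smallest simplex containing $g(y)$ [Sp, §3.4].

**(F3)** A CW complex that is the union of two contractible subcomplexes with contractible intersection is contractible. This follows at once from [H, Proposition 0.17].

**(F4)** A natural transformation induces a homotopy on classifying spaces. A functor $F\colon\mathcal C\to\mathcal D$ induces a homotopy equivalence if all the comma categories $F\downarrow d$ are contractible, or if all the comma categories $d\downarrow F$ are contractible (Quillen's Theorem A). See [Q, §1].

We identify a simplex of a simplicial complex with its vertex set, and we do not distinguish a complex from its realization.

Let $K$ be a finite simplicial complex, made into a $\Delta$-complex (a semi-simplicial set) by ordering its vertices. A *complex over $K$* is a finite $\Delta$-complex $T$ with a semi-simplicial map $p\colon T\to K$. Thus $p$ maps each closed simplex of $T$ isomorphically onto a closed simplex of $K$. Different simplices of $T$ may have the same vertices.

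If $p(t)=\sigma$, we say that $t$ lies *over* $\sigma$. For a face $\rho$ of $\sigma$, we write $t|\rho$ for the unique face of $t$ over $\rho$. A *map over $K$* is a map $m$ of simplices satisfying $p(m(t))=p(t)$ and $m(t|\rho)=m(t)|\rho$.

We write $s\le t$ if $s$ is a face of $t$, and $P(T)$ for the resulting poset. Its classifying space is the barycentric subdivision of $T$.

## 3. A contractible complex with the same vertices

This is the only step that uses simple connectivity.

**Lemma 1.** *Every finite simply connected CW complex is homotopy equivalent to a finite simplicial complex $K$ for which there is a contractible complex $S$ over $K$ such that $p\colon S\to K$ is surjective on simplices and bijective on vertices.*

For example, let $K$ be the boundary of a tetrahedron. Three of its triangles form a disc, and we obtain $S$ by attaching the fourth triangle along only two of its edges.

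*Proof.* By (F1), we may start with a finite simply connected simplicial complex $X$. The inclusion of its 1-skeleton $X^1$ is null-homotopic, so it extends to a map from the cone on $X^1$ to $X$. By (F2), there are a subdivision $U$ of this cone and a simplicial map $f\colon U\to X$ that fixes the vertices of $X$ and maps each subdivided edge of $X$ into that edge. The complex $U$ is contractible. Let $V$ be its vertex set, and put
$$K=\{\sigma\subseteq V : f(\sigma)\text{ is a simplex of }X\}.$$
Both $U$ and $X$ are subcomplexes of $K$, and $f$ defines a simplicial retraction $K\to X$. If $\sigma\in K$, then $\sigma\cup f(\sigma)\in K$. So the straight-line homotopy from the identity to $f$ stays in $K$, and $K\simeq X$.

Consider the contractible complexes over $K$ that contain $U$ and have no other vertices. One of them is $U$ itself. Choose one, $S$, whose image $L=p(S)\subseteq K$ is maximal. We must show that $L=K$. Maximality gives the following rule.

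> $(*)$ If $\sigma\in K$, and the edges of $L$ contained in $\sigma$ connect all the vertices of $\sigma$, then $\sigma\in L$.

Indeed, choose a spanning tree of $\sigma$ made of edges of $L$, and lift each of its edges to $S$. Since $S$ has just one vertex over each vertex of $K$, these lifts form a copy of the tree. Glue a new copy of $\sigma$ to $S$ along this tree. The result is contractible by (F3), has no new vertices, and has image containing both $L$ and $\sigma$. Hence $\sigma\in L$ by maximality.

We apply $(*)$ three times.

(a) *Every edge $\{x,y\}$ of $X$ is in $L$.* The vertices of $U$ along this edge are mapped by $f$ into $\{x,y\}$, so they form a simplex of $K$. They are connected by edges of $U\subseteq L$. Hence this simplex, and its face $\{x,y\}$, are in $L$.

(b) *For every $u\in V$ we have $\{u,f(u)\}\in L$.* This is clear for vertices of $X$. Suppose it holds for $u$, and let $\{u,u'\}$ be an edge of $U$. The vertices $u',\,u,\,f(u),\,f(u')$ form a simplex of $K$. By the assumption and (a), consecutive terms of this list are equal or joined by an edge of $L$. So this simplex is in $L$, and hence so is $\{u',f(u')\}$. Since $U$ is connected, (b) follows.

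(c) *Every $\sigma\in K$ is in $L$.* By (a) and (b), the rule $(*)$ applies to the simplex $\sigma\cup f(\sigma)$, of which $\sigma$ is a face. ∎

## 4. The monoid

Fix $K$ and $S$ as in Lemma 1, and let $r(\sigma)$ be the first vertex of $\sigma\in K$.

**The complex $T$.** Build a complex $T$ over $K$ as follows.

- Start with a copy $S_0$ of $S$.
- For each $\sigma\in K$, attach a new copy $\Delta_\sigma$ of the simplex $\sigma$ to $S_0$, by identifying their vertices over $r(\sigma)$.
- For each $\sigma\in K$ and each vertex $v\ne r(\sigma)$ of $\sigma$, attach a new copy $S_{\sigma,v}$ of $S$ to $\Delta_\sigma$, by identifying their vertices over $v$.

Each step attaches a contractible complex at a single point, so $T$ is contractible.

Call the copies of $S$ *sheets*. The sheets are disjoint, and every vertex $w$ of $T$ lies in one of them, which we denote by $S(w)$.

For $\sigma\in K$, remove from $T$ the interiors of all positive-dimensional faces of $\Delta_\sigma$. What remains has one component $T_{\sigma,v}$ for each vertex $v\in\sigma$, and this component meets $\Delta_\sigma$ only in the vertex $\Delta_\sigma|v$. Explicitly, $T_{\sigma,v}=S_{\sigma,v}$ for $v\neq r(\sigma)$, while $T_{\sigma,r(\sigma)}$ is the union of $S_0$ and all the $\Delta_\tau$ and $S_{\tau,u}$ with $\tau\ne\sigma$. Each sheet lies in one of these components.

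**Folding maps.** For each $\sigma\in K$, choose a simplex of $S$ over $\sigma$. Let $\varphi\colon T\to S$ be the map over $K$ that sends $\Delta_\sigma$ to this simplex and is the canonical identification on each sheet. These rules agree at the gluing points, because $S$ has just one vertex over each vertex of $K$. For a vertex $w$ of $T$, put
$$\varphi_w\colon\ T\xrightarrow{\ \varphi\ }S\cong S(w)\subseteq T .$$
This is a retraction of $T$ onto $S(w)$, and it sends every vertex over $p(w)$ to $w$.

Now let $t$ be a simplex of $T$, lying over $\sigma$. Define a map $m_t\colon T\to T$ over $K$ by
$$m_t(\Delta_\sigma)=t,\qquad m_t=\varphi_{t|v}\ \text{ on }T_{\sigma,v}\quad(v\in\sigma).\tag{1}$$
Both rules send $\Delta_\sigma|v$ to $t|v$, so $m_t$ is well defined. In words, $m_t$ moves $\Delta_\sigma$ onto $t$, and folds whatever hangs from a vertex of $\Delta_\sigma$ onto the sheet through the corresponding vertex of $t$. Put
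$$M=\{\mathrm{id}_T\}\cup\{m_t : t\text{ a simplex of }T\}.$$

**Lemma 2.** *For all $m\in M$ and all simplices $t$ of $T$,*
$$m\circ m_t=m_{m(t)}.\tag{2}$$
*Hence $M$ is a finite monoid under composition. Moreover, $x^3=x^2$ for all $x\in M$.*

*Proof.* By (1), the map $m$ carries each sheet onto a sheet by the canonical identification. It therefore carries $S(w)$ onto $S(m(w))$, and $m\circ\varphi_w=\varphi_{m(w)}$ for every vertex $w$.

Let $t$ lie over $\sigma$. Then $m\circ m_t$ sends $\Delta_\sigma$ to $m(t)$, and on $T_{\sigma,v}$ it equals
$$m\circ\varphi_{t|v}=\varphi_{m(t|v)}=\varphi_{m(t)|v}.$$
Since $m(t)$ also lies over $\sigma$, this is the definition of $m_{m(t)}$. So (2) holds.

By (2), we have $m_t^2=m_{m_t(t)}$ and $m_t^3=m_{m_t(m_t(t))}$. It therefore suffices to show that $m_t$ fixes $m_t(t)$. This is clear if $t=\Delta_\sigma$. Otherwise $t$ is not a face of $\Delta_\sigma$, because both lie over $\sigma$. So $t$ lies in some $T_{\sigma,v}$. This component contains the vertex $w=t|v$, and hence the sheet $S(w)$. On this component $m_t$ equals $\varphi_w$, which sends $t$ into $S(w)$ and fixes $S(w)$ pointwise. Thus $m_t$ fixes $m_t(t)$. ∎

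## 5. The classifying space

**Lemma 3.** $BM\simeq K$.

*Proof.* Let $\mathcal E$ be the category whose objects are the simplices of $T$, and whose arrows $s\to t$ are the elements $m\in M$ with $m(s)\le t$. Composition is that of $M$. There are functors
$$P(K)\xleftarrow{\ \pi\ }\mathcal E\xrightarrow{\ q\ }M,$$
where $\pi(t)=p(t)$ and $q$ sends the arrow $m$ to the element $m$. We show by (F4) that both induce homotopy equivalences.

*The functor $\pi$.* For $\sigma\in K$, the category $\sigma\downarrow\pi$ is the full subcategory of $\mathcal E$ on the simplices $t$ with $\sigma\subseteq p(t)$. For each such $t$, the element $m_{t|\sigma}$ is an arrow $\Delta_\sigma\to t$, by (1).

If $m\colon s\to t$ is an arrow of this subcategory, then $m(s|\sigma)$ is a face of $t$ over $\sigma$, so it equals $t|\sigma$. By (2),
$$m\circ m_{s|\sigma}=m_{t|\sigma}.$$
The arrows $m_{t|\sigma}$ thus form a natural transformation from the constant functor at $\Delta_\sigma$ to the identity. So $\sigma\downarrow\pi$ is contractible.

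*The functor $q$.* Let $\bullet$ be the unique object of $M$. The objects of $q\downarrow\bullet$ are the pairs $(t,a)$, with $t$ a simplex of $T$ and $a\in M$. An arrow $(s,a)\to(t,b)$ is an element $m\in M$ with $m(s)\le t$ and $bm=a$. For such an arrow, $a(s)=b(m(s))\le b(t)$. So there are functors
$$R\colon (q\downarrow\bullet)\to P(T),\quad R(t,a)=a(t),\qquad\quad J\colon P(T)\to (q\downarrow\bullet),\quad J(t)=(t,1),$$
where $J$ sends every arrow to $1\in M$. We have $RJ=\mathrm{id}$. The arrows $a\colon(t,a)\to(a(t),1)$ form a natural transformation $\mathrm{id}\Rightarrow JR$, naturality being the equation $bm=a$. Hence $B(q\downarrow\bullet)\simeq BP(T)\cong T$, which is contractible.

Therefore $BM\simeq B\mathcal E\simeq BP(K)\cong K$. ∎

Lemmas 1, 2 and 3 together prove the Theorem.

**Remark.** By (1) and (2), the element $e_\sigma=m_{\Delta_\sigma}$ is idempotent, and $t\mapsto m_t$ identifies the $M$-set of simplices over $\sigma$ with $Me_\sigma$. In the language of [GS], $T$ is therefore a finite contractible projective $M$-CW complex with quotient $K$. So Lemma 3 is also an instance of [GS, Corollary 6.7].

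## 6. Simple connectivity is necessary

Ben-Bassat conjectured that every finite connected complex with finite fundamental group is realized by a finite monoid [BB, Conjecture 7.1]. We show that this fails for every nontrivial fundamental group.

In this section only, we use Miller's theorem [Mi, Theorem A]: every map from the classifying space of a finite group to a connected finite-dimensional CW complex is null-homotopic.

**Proposition.** *If $M$ is a finite monoid and $BM$ is homotopy equivalent to a finite-dimensional CW complex, then $BM$ is simply connected.*

*Proof.* The group $\pi_1(BM)$ is generated by classes $[a]$, for $a\in M$, which satisfy $[ab]=[a][b]$. Fix $a\in M$. Some positive power $e$ of $a$ is idempotent, and $C=\{a^ke:k\ge0\}$ is a finite cyclic group with identity $e$. Since $[e]=1$, we have $[a]=[ae]$.

Let $C^+$ be $C$ with a new identity adjoined. There are monoid homomorphisms $h\colon C^+\to C$ and $j\colon C^+\to M$ that fix each element of $C$. The objects of $h\downarrow\bullet$ are the elements of $C$, and its arrows $c\to c'$ are the $x\in C^+$ with $c'x=c$. The arrows $c\colon c\to e$ form a natural transformation from the identity to the constant functor at $e$. By (F4), $BC^+\simeq BC$.

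Miller's theorem now shows that $Bj\colon BC^+\to BM$ is null-homotopic. The class $[ae]$ comes from $\pi_1(BC^+)$, so $[a]=[ae]=1$. ∎

Together with the Theorem, this shows that **a finite CW complex is homotopy equivalent to the classifying space of a finite monoid if and only if it is simply connected.**
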